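\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\OL}{\mathcal{O}_{L}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\Frakd}{\mathfrak{D}}
\newcommand{\Frakm}{\mathfrak{M}}
\newcommand{\Frakp}{\mathfrak{P}}
\newcommand{\frakp}{\mathfrak{p}}

\title[The splitting theorem for normal integral bases]
{An elementary proof of the splitting theorem \\ for normal integral bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R33; Secondary 11R18, 11R20}
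\keywords{normal integral basis, resolvend, trace form}

\begin{document}

\begin{abstract}
Let $K \subset L$ be abelian number fields with $L/K$ tame of odd degree.
We give a short elementary proof that $L/K$ has a normal integral basis exactly
when $L$ is the compositum of $K$ and a field whose discriminant is prime to that
of $K$. Greither and Johnston proved this for $[K:\Q]$ odd and under a further
condition at the prime $3$; neither restriction is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider an extension $L/K$ of number fields that is Galois with abelian group
$G$ and is \emph{tame}, meaning that no prime is wildly ramified.
A \emph{normal integral basis} (NIB) of $L/K$ is an $\OK$-basis of $\OL$ formed by
the $G$-conjugates of one element. By the Hilbert--Speiser Theorem, such a basis
exists whenever $K=\Q$.

This yields NIBs over other fields by base change. The tower $L/K/\Q$ is called
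\emph{arithmetically split} if $L=KL'$ for a field $L'$ that is linearly disjoint
from $K$ over $\Q$ and has discriminant prime to that of $K$. In this case
$\OL = \OK \otimes_{\Z} \mathcal{O}_{L'}$ by \cite[III.2.13]{ft}, so an NIB of
$L'/\Q$ is also one of $L/K$. The next two theorems go in the opposite direction.
The first is due to Brinkhuis, and the second is the main result of Greither and
Johnston.

\begin{theorem}[\cite{brink-embed}]\label{brinkhuis}
Suppose that $K$ is totally real or CM and that $L/K$ is abelian of odd degree
and has an NIB. If $K$ and $L$ are both Galois over a subfield $k$ of $K$, then
$\Gal(L/K)$ has a complement in $\Gal(L/k)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.5]{gj}}]\label{gj-main}
Let $L$ be an abelian number field of odd degree and $K$ a subfield over which
$L$ is tame. If $3$ divides $[L:K]$, assume that $L(\zeta_{3^{\infty}})$ contains
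$\zeta_{q}$ for no prime factor $q$ of $[K:\Q]$. Then the existence of an NIB for
$L/K$ is equivalent to $L/K/\Q$ being arithmetically split.
\end{theorem}

The proof in \cite{gj}, which is the only one we know of, has two stages.
The first shows that no prime ramifies in both layers of the tower. It combines
the factorization of resolvents, a cohomological bound on ambiguous ideals and a
computation with Stickelberger elements. The second stage uses the group of
$G$-Galois algebras, Amitsur cohomology, and a theorem of Brinkhuis \cite{brink}
on unramified extensions.

Here we construct the field $L'$ directly. In Section \ref{basis}, an NIB of $L/K$
is used to write down a basis of $L'/\Q$ that is orthonormal for the trace form.
In Section \ref{splitting}, we observe that the structure constants of this basis
are rational numbers whose denominators are too small to contain a prime $p$ that
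ramifies in $K$. The basis is thus integral at $p$ and has discriminant $1$, so
$p$ is unramified in $L'$. Apart from the Hilbert--Speiser Theorem, which gives the
easy implication, we need only basic facts on differents and discriminants.
The outcome, Theorem \ref{main}, is stronger than Theorem \ref{gj-main}: the
equivalence holds \emph{whenever $L/\Q$ is abelian and $L/K$ is tame of odd
degree}.

The ingredients of Section \ref{basis} have appeared before. Dividing a resolvent
by its complex conjugate is the method of Brinkhuis \cite{brink-embed, brink}, and
we reprove a case of Theorem \ref{brinkhuis} along the way. Mazur
\cite[\S 2]{mazur} uses the same kind of quotient to construct self-dual normal
bases of unramified extensions. What seems to be new is the use of structure
constants to control the ramification of $L'$.

Greither and Johnston also obtain a non-existence theorem for weak normal integral
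bases. We do not need it for the splitting theorem, but in Section \ref{weak} we
show that the same quotient leads to a short proof of this result too.

\section{Preliminaries}\label{prelim}

All number fields are taken inside $\C$. In this section $L/K$ is tame and abelian
with group $G$, and each of $K$ and $L$ is totally real or CM (as is automatic if
$L/\Q$ is abelian). Complex conjugation then preserves both fields and commutes
with all their embeddings into $\C$. The valuation $v$ attached to a finite prime
of an extension of $K$ is always normalized by $v(K^{\times})=\Z$.

For $x=\sum_{g} x_{g}g \in L[G]$ and an automorphism $\sigma$ of $L$, put
\[
\bar{x} := \sum_{g \in G} \overline{x_{g}}\, g^{-1}
\quad \textrm{and} \quad
x^{\sigma} := \sum_{g \in G} \sigma(x_{g})\, g .
\]
These formulas define commuting ring automorphisms of $L[G]$. The
\emph{augmentation} of $x$ is $\sum_{g} x_{g}$. As in \cite{mcculloh}, the
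\emph{resolvend} of $\alpha \in L$ is
\[
r(\alpha) := \sum_{g \in G} g(\alpha)\, g^{-1} \in L[G].
\]
If $\lambda \in K[G]$ and $\sigma$ commutes with $G$, then the definition gives
\begin{equation}\label{linear}
r(\lambda\alpha)=\lambda\, r(\alpha)
\quad \textrm{and} \quad
r(\alpha)^{\sigma}=r(\sigma(\alpha)).
\end{equation}

\begin{lemma}\label{inverse}
Let $\alpha \in L$ satisfy $\OL \subseteq \OK[G]\alpha$ and put $r=r(\alpha)$.
Then $r$ is a unit of $L[G]$, and all coefficients of $r^{-1}$ and $\bar{r}^{-1}$
have valuation $>-1$ at every finite prime of $L$.
\end{lemma}

\begin{proof}
The $g(\alpha)$ form a $K$-basis of $L$, so there is $\beta \in L$ such that
$\tr_{L/K}(g(\alpha)\beta)$ is $1$ for $g=1$ and $0$ otherwise. Then
\[
r \cdot \sum_{h \in G} h(\beta)\,h
= \sum_{g \in G} \tr_{L/K}(g(\alpha)\beta)\, g^{-1} = 1 .
\]
Moreover $\tr_{L/K}(\beta\OL) \subseteq \OK$, so $\beta$ lies in the inverse
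different $\Frakd^{-1}$ of $L/K$. This fractional ideal is stable under $G$ and
complex conjugation, and hence contains all the coefficients in question.
By tameness, its valuation at a prime of ramification index $d$ is $-(d-1)/d$
(see \cite[III, Proposition 13]{serre}).
\end{proof}

The next lemma is a form of Lenstra's result on units of group rings
(see \cite[p.~159]{brink}).

\begin{lemma}\label{units}
If $x \in \OK[G]$ has augmentation $1$ and $x\bar{x}=1$, then $x \in G$.
\end{lemma}

\begin{proof}
The coefficient of the identity in $x\bar{x}$ shows that
$\sum_{g}|\iota(x_{g})|^{2}=1$ for every embedding $\iota: K \to \C$.
Choose $h$ with $x_{h} \neq 0$. The numbers $|\iota(x_{h})|$ are at most $1$ and
their product is a positive integer, so they all equal $1$. Hence $x=x_{h}h$, and
taking augmentations gives $x_{h}=1$.
\end{proof}

\section{Constructing an orthonormal basis}\label{basis}

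Now let $L/\Q$ be abelian with group $\Gamma$, and suppose that $L/K$ is tame of
odd degree with $\OL=\OK[G]\alpha$. Tameness gives
$\OK=\tr_{L/K}(\OL)=\OK\tr_{L/K}(\alpha)$, so after dividing $\alpha$ by a unit of
$\OK$ we may assume that $\tr_{L/K}(\alpha)=1$. Put
\[
r := r(\alpha) \quad \textrm{and} \quad
u = \sum_{g \in G} u_{g}\,g := r\,\bar{r}^{-1} .
\]
Then $u\bar{u}=1$. Since $r$ has integral coefficients, Lemma \ref{inverse} shows
that
\begin{equation}\label{bound}
v(u_{g})>-1 \quad \textrm{for all } g \in G \textrm{ and all } v.
\end{equation}

\begin{prop}\label{orthonormal}
There is a field $L'$, linearly disjoint from $K$ over $\Q$, such that $L=KL'$ and
$(u_{g})_{g \in G}$ is a $\Q$-basis of $L'$ that is orthonormal for the form
$\tr_{L'/\Q}(xy)$. The automorphisms of $L'$ act on this basis as the $|G|$
translations $u_{a} \mapsto u_{ga}$.
\end{prop}

\begin{proof}
Let $\sigma \in \Gamma$. Then $\sigma(\alpha)$ also generates an NIB and has trace
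$1$, so $\sigma(\alpha)=\lambda\alpha$ for some $\lambda \in \OK[G]^{\times}$ of
augmentation $1$. By \eqref{linear} we have $r^{\sigma}=\lambda r$, and therefore
\begin{equation}\label{rho}
u^{\sigma}=\rho(\sigma)\,u \quad \textrm{where} \quad
\rho(\sigma):=\lambda\bar{\lambda}^{-1}.
\end{equation}
Lemma \ref{units} shows that $\rho(\sigma) \in G$. As the action of $\Gamma$ on
$L[G]$ fixes $G$, it follows from \eqref{rho} that $\rho:\Gamma \to G$ is a
homomorphism. For $\sigma=g \in G$ we have $\lambda=g$ and $\rho(g)=g^{2}$.
Since $|G|$ is odd, $\rho$ is bijective on $G$, so $\Gamma=G \times \Ker(\rho)$.

Let $L'$ be the fixed field of $\Ker(\rho)$. It is linearly disjoint from $K$, we
have $L=KL'$, and $\rho$ identifies $\Gal(L'/\Q)$ with $G$. In particular $L'$ is
Galois of odd degree, hence real. Equation \eqref{rho} says that
$\sigma(u_{a})=u_{\rho(\sigma)^{-1}a}$, so the $u_{a}$ lie in $L'$ and are
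permuted as claimed. Finally,
\[
\tr_{L'/\Q}(u_{a}u_{b})=\sum_{g \in G} u_{ga}u_{gb}
\]
is the coefficient of $ab^{-1}$ in $u\bar{u}=1$. Thus the $u_{a}$ are orthonormal,
and they form a basis because there are $[L':\Q]$ of them.
\end{proof}

\section{The splitting theorem for normal integral bases}\label{splitting}

\begin{theorem}\label{main}
Let $L$ be an abelian number field and $K$ a subfield such that $L/K$ is tame of
odd degree. Then $L/K$ has an NIB precisely when $L/K/\Q$ is arithmetically split.
\end{theorem}

\begin{proof}
(1) Let the tower be arithmetically split by a field $L'$. A prime that ramifies
in $L'$ is unramified in $K$, so its ramification index in $L'/\Q$ divides that in
$L/K$. Hence $L'/\Q$ is tame and abelian, and the Hilbert--Speiser Theorem
provides it with an NIB. Since $\OL=\OK \otimes_{\Z} \mathcal{O}_{L'}$, this is an
NIB of $L/K$.

(2) Conversely, let $L/K$ have an NIB, and take $r$, $u$ and $L'$ from Section
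\ref{basis}. Let $p$ be a prime with ramification index $e \geq 2$ in $K/\Q$.
We must show that $p$ does not divide the discriminant of $L'$. By Proposition
\ref{orthonormal},
\[
u_{a}u_{b}=\sum_{c \in G} t_{abc}\,u_{c}
\quad \textrm{with} \quad
t_{abc}=\tr_{L'/\Q}(u_{a}u_{b}u_{c})=\sum_{g \in G}u_{ga}u_{gb}u_{gc} \in \Q .
\]
It suffices to prove that every $t_{abc}$ lies in the localization $\Z_{(p)}$.
Indeed, multiplication by $u_{a}$ is then given by a matrix over $\Z_{(p)}$, so
$u_{a}$ is integral over $\Z_{(p)}$. Hence the discriminant of $L'$ divides, in
$\Z_{(p)}$, the discriminant of the basis $(u_{a})$, which is $1$.

(3) Let $v$ be a valuation of $L$ above $p$, so that $v(\Q^{\times})=e\Z$.
By \eqref{bound} we have $v(t_{abc})>-3$. If $e \geq 3$, this forces
$v(t_{abc}) \geq 0$, as required. Since $e$ divides $[K:\Q]$, the proof is now
complete when $[K:\Q]$ is odd. In particular, Theorem \ref{gj-main} is proved.

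(4) To cover $e=2$ as well, we improve the estimate to $v(t_{abc})>-2$.
Let $\Delta$ be the $L$-algebra map from $L[G]$ to
$L[G] \otimes_{L} L[G]=L[G \times G]$ given by $g \mapsto (g,g)$, and put
\[
\partial x := (x \otimes x)\,\Delta(x^{-1}) \quad \textrm{for } x \in L[G]^{\times}.
\]
The map $\partial$ is multiplicative, is trivial on $G$, and commutes with the
Galois action on coefficients. As $r^{g}=gr$ for $g \in G$, the coefficients of
$\partial r$ lie in $K$. By Lemma \ref{inverse} they have valuation $>-1$, hence
$\geq 0$. By the same lemma, the coefficients of $\partial(\bar{r}^{-1})$ have
valuation $>-2$. So the same is true of the coefficients of
\[
\partial r \cdot \partial(\bar{r}^{-1})=\partial u=(u \otimes u)\,\Delta(\bar{u}).
\]
Since the $u_{g}$ are real, the coefficient of $(ac^{-1},bc^{-1})$ on the right is
$t_{abc}$.
\end{proof}

\begin{remark}
Theorem \ref{gj-main} excludes every tower in which $3$ divides both $[L:K]$ and
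$[K:\Q]$, and every tower with $[K:\Q]$ even. Theorem \ref{main} covers these
cases. It also shows that the condition of disjoint ramification in
\cite[Theorem 5.3]{gj} follows from the existence of an NIB.
\end{remark}

\begin{remark}
As noted in \cite[Remark 5.4]{gj}, some condition on $[L:K]$ is necessary.
For example, $\zeta_{5}$ and $\zeta_{5}^{-1}$ form an NIB of
$\Q(\zeta_{5})/\Q(\sqrt{5})$ because their sum is a unit, but the tower is not
split because $\Gal(\Q(\zeta_{5})/\Q)$ is cyclic of order $4$.
\end{remark}

\section{Obstructions to weak normal integral bases}\label{weak}

Let $\Frakm$ be the maximal order of $K[G]$. The extension $L/K$ has a
\emph{weak normal integral basis} (WNIB) if $\Frakm\OL=\Frakm\alpha$ for some
$\alpha \in L$.

\begin{theorem}\label{wnib}
Let $k \subseteq K \subseteq L$ be number fields with $L/k$ abelian and $K$ totally
real, and suppose that $L/K$ is tame and has a WNIB. Let $\frakp$ be a finite
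prime of $k$ with ramification index $e$ in $K/k$, and let $\ell$ be an odd prime
dividing the ramification index in $L/K$ of the primes above $\frakp$. Then
\begin{enumerate}
\item $\zeta_{e} \in K(\zeta_{\ell^{\infty}})$; and
\item if $\ell \geq 5$ and $[K(\zeta_{\ell}):K]=\ell-1$, then $e \leq 2$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.2]{gj}. That result rules out a WNIB when
$[K(\zeta_{\ell}):K]=\ell-1$ and $e$ has an odd prime factor $q$, where for
$\ell=3$ one requires $\zeta_{q} \notin L(\zeta_{3^{\infty}})$. The valuation
computed in step (2) below is classical (see \cite[Theorem 26]{frohlich}), and the
automorphism $\zeta_{\ell} \mapsto \zeta_{\ell}^{2}$ of step (4) is also used in
\cite{gj}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{wnib}]
(1) Let $L_{0}$ be the maximal $\ell$-extension of $K$ in $L$. The trace maps
$\OL$ onto $\mathcal{O}_{L_{0}}$, and $\Frakm$ projects onto the maximal order of
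$K[\Gal(L_{0}/K)]$, so $L_{0}/K$ has a WNIB. We may therefore assume that $n:=|G|$
is a power of $\ell$; then $L$ is totally real. Write $\Frakm\OL=\Frakm\alpha$.
Since $n\Frakm \subseteq \OK[G]$, we have
\begin{equation}\label{sandwich}
n\alpha \in \OL \subseteq \OK[G]\,(\alpha/n).
\end{equation}
By Lemma \ref{inverse} we can again form $r=r(\alpha)$ and $u=r\bar{r}^{-1}$.

The field $E=L(\zeta_{n})$ is abelian over $k$. Fix a prime $\Frakp$ of $E$ above
$\frakp$, with valuation $v$ and inertia group $I \subseteq \Gal(E/k)$. Any element
of $E^{\times}$ fixed by $I$ has valuation in $e\Z$. By tameness $v(n)=0$, so $I$
fixes $\zeta_{n}$ and $E/L$ is unramified at $\Frakp$.

(2) Identify $I_{0}=I \cap \Gal(E/K)$ with the inertia subgroup of $G$, and let
$d$ be its order. The action of $I_{0}$ on a uniformizer gives a faithful
character of $I_{0}$ modulo $\Frakp$ (see \cite[IV, \S 2]{serre}). Lifting it and
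extending it to $G$, we obtain a character
$\omega:G \to \langle\zeta_{n}\rangle$, faithful on $I_{0}$, with
\[
\sigma(y)/y \equiv \omega(\sigma)^{d\,v(y)} \pmod{\Frakp}
\quad \textrm{for } \sigma \in I_{0},\ y \in E^{\times}.
\]
For an integer $a$ prime to $\ell$, let $\chi_{a}:L[G] \to E$ be the $L$-algebra
map induced by $\omega^{ad/\ell}$, and put $y_{a}=\chi_{a}(r)$. For
$\sigma \in I_{0}$ we have $\sigma(y_{a})=\omega(\sigma)^{ad/\ell}y_{a}$ by
\eqref{linear}, so $v(y_{a}) \equiv a/\ell$ modulo $\Z$. Also $0 \leq v(y_{a})<1$ by
\eqref{sandwich} and Lemma \ref{inverse}. Hence $v(y_{a})$ is the fractional part
$\{a/\ell\}$, and $x_{a}:=\chi_{a}(u)=y_{a}/y_{-a}$ satisfies
\begin{equation}\label{val}
v(x_{a})=2\{a/\ell\}-1 .
\end{equation}

(3) Each $\sigma \in I$ preserves $\Frakm\OL$, so $\sigma(\alpha)=\lambda\alpha$
with $\lambda \in \Frakm^{\times}$. Then $u^{\sigma}=\lambda\bar{\lambda}^{-1}u$,
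and so $\sigma(x_{a})/x_{a}=\eta/\bar{\eta}$, where $\eta=\chi_{a}(\lambda)$ is a
unit of the CM-field $K(\zeta_{n})$. By Kronecker's theorem, $\eta/\bar{\eta}$ lies
in the group $\mu$ of roots of unity of $K(\zeta_{n})$. Thus $I$ fixes
$x_{a}^{|\mu|}$. Taking $a=(\ell+1)/2$ in \eqref{val} gives
$|\mu|/\ell \in e\Z$, which proves (a).

(4) Under the hypotheses of (b), there is $\tau \in \Gal(E/K)$ that acts on $\mu$
as the $c$th power for some integer $c \equiv 2 \pmod{\ell}$. Since $\tau$ commutes
with $I$, step (3) shows that $I$ fixes $\tau(x_{a})/x_{a}^{c}$. By \eqref{linear},
$\tau(x_{a})$ is a root of unity times $x_{ac}$. Therefore
$v(x_{ac})-c\,v(x_{a}) \in e\Z$. We apply this with $a=(\ell+1)/2$ and
$a=(\ell+3)/2$. As $\ell \geq 5$, formula \eqref{val} gives
\[
\frac{2-c}{\ell}-1 \in e\Z \quad \textrm{and} \quad
\frac{3(2-c)}{\ell}-1 \in e\Z .
\]
Subtracting three times the first number from the second, we find $2 \in e\Z$.
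\end{proof}

\begin{thebibliography}{McC87}

\bibitem[Bri83]{brink-embed}
J.~Brinkhuis, \emph{Normal integral bases and embedding problems},
Math. Ann. \textbf{264} (1983), 537--543.

\bibitem[Bri87]{brink}
J.~Brinkhuis, \emph{Normal integral bases and complex conjugation},
J. Reine Angew. Math. \textbf{375/376} (1987), 157--166.

\bibitem[Fr\"o83]{frohlich}
A.~Fr\"ohlich, \emph{Galois module structure of algebraic integers},
Ergeb. Math. Grenzgeb. (3), vol.~1, Springer, Berlin, 1983.

\bibitem[FT91]{ft}
A.~Fr\"ohlich and M.~J. Taylor, \emph{Algebraic number theory},
Cambridge Stud. Adv. Math., vol.~27, Cambridge University Press, 1991.

\bibitem[GJ12]{gj}
C.~Greither and H.~Johnston, \emph{Non-existence and splitting theorems for normal
integral bases}, Ann. Inst. Fourier (Grenoble) \textbf{62} (2012), no.~1, 417--437.
Results are numbered as in arXiv:0801.2272.

\bibitem[Maz97]{mazur}
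M.~Mazur, \emph{Remarks on normal bases}, arXiv:math/9710223, 1997.

\bibitem[McC87]{mcculloh}
L.~R. McCulloh, \emph{Galois module structure of abelian extensions},
J. Reine Angew. Math. \textbf{375/376} (1987), 259--306.

\bibitem[Ser79]{serre}
J.-P. Serre, \emph{Local fields}, Grad. Texts in Math., vol.~67,
Springer, New York, 1979.

\end{thebibliography}

\end{document}
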